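\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of linear response for random and sequential intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the quenched linear response formula of
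Dragi\v cevi\'c, Gonz\'alez-Tokman and Sedro for compositions of
Liverani--Saussol--Vaienti maps. It rests on one observation: a compact set of
decreasing densities remains invariant under the transfer operators when a small
forcing term is added at each step. This bounds the response series directly, so
that no inducing scheme, distortion estimate or rate of memory loss is needed.
The argument applies to parameters in $[0,\alpha]$ for any $\alpha<1$. It gives
differentiability in a weighted supremum norm, with a H\"older error term.
\end{abstract}

\section{Introduction}

The maps of Liverani, Saussol and Vaienti~\cite{LSV} (LSV maps) are a standard
model of intermittency. The map $T_\gamma$ expands the unit interval everywhere
except at the fixed point $0$, and the parameter $\gamma$ controls how long
orbits linger there. For $0<\gamma<1$ it has an absolutely continuous invariant
probability measure (a.c.i.m.), and correlations decay like $n^{1-1/\gamma}$.

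The linear response problem, going back to Ruelle~\cite{R}, asks whether such a
measure is a differentiable function of the system. For a single LSV map the
answer is positive. Baladi and Todd~\cite{BT} proved this with invariant cones,
a method later extended by Lepp\"anen~\cite{L}, while Bahsoun and
Saussol~\cite{BS} and Korepanov~\cite{K} proved it by inducing. The annealed
response of i.i.d.\ compositions was obtained in~\cite{BRS}. For general
sequential systems, Galatolo and Lucarini~\cite{GL} give an abstract framework
based on exponential loss of memory, a property which LSV maps lack.

We consider compositions of maps $T_{\beta_k}$, $k\in\Z$, with $\beta_k\le\alpha$.
The parameters are either prescribed (the sequential case) or read along an
orbit of a driving system (the random case), and are perturbed to
$\beta_k+\epsilon\delta_k$. Dragi\v cevi\'c, Gonz\'alez-Tokman and
Sedro~\cite[Theorem~14]{DGS} proved a quenched linear response formula when
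$\alpha<1/2$. Their proof combines three cones, distortion bounds for long
compositions, and the sharp rate of memory loss of Korepanov and
Lepp\"anen~\cite{KL}. Very recently, Dragi\v cevi\'c and Lepp\"anen~\cite{DL}
established differentiability in $L^1$ for every $\alpha<1$. They use a first
return map, estimates on parameter derivatives of iterated inverse branches, and
a faster rate of memory loss for bounded functions.

Our aim is to prove both results without these tools (Theorems~\ref{thm:random}
and~\ref{thm:seq}). The response is a series which solves a forced equation
\[
w_{k+1}=\LL_{\beta_k}w_k+u_k,
\]
where $\LL_\gamma$ is the transfer operator of $T_\gamma$ and $u_k$ has zero
mean. In~\cite{DGS,DL}, series of this kind are bounded term by term, which calls
for a summable rate of decay. We bound the whole sum at once. There is a compact
set $K$ of densities such that $\LL_\gamma K+v\subset K$ for every small
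decreasing $v$ of zero mean (Lemma~\ref{lem:key}). Each $u_k$ is a multiple of a
difference of two such functions, so all partial sums lie in a fixed multiple of
$K-K$. Loss of memory, the existence of equivariant densities and linear
response all follow from this. Every estimate on the maps involves one step of
the dynamics only, and the outside results we use are the theorems of Helly and
Arzel\`a--Ascoli and the interpolation inequality for $C^n$ norms.

The proof also gives somewhat more than~\cite{DGS,DL}. The parameters may
approach $0$, the convergence takes place in a weighted supremum norm (as
in~\cite{BS} for one map), and the error is $O(|\epsilon|^\theta)$ for every
$\theta<1$.

Several ingredients are borrowed. The use of decreasing densities goes back to
Lasota and Yorke~\cite{LY}. The upper and lower bounds defining $K$ are variants
of those in~\cite{LSV}, with the upper bound in the integral form
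of~\cite{M,L,DGS}. Adding a power of $x$ to make a function monotone is a device
from~\cite{LSV,BT}, and the formula for $\partial_\gamma\LL_\gamma$ is taken
from~\cite{BT}. The rules for completely monotone functions are
classical~\cite[XIII.4]{F}, as is the fact that the inverse of
$x+cx^{1+\gamma}$ has a completely monotone derivative~\cite[Chapter~VII]{B}.
All of these are proved below in the form we need. What we have not found in
earlier work is the invariance under forcing and its use in place of a rate of
mixing.

Section~\ref{sec:density} contains the invariant set and the construction of
the equivariant densities. Statistical stability is proved in
Section~\ref{sec:stab} and linear response in Section~\ref{sec:LR}.
Section~\ref{sec:Lq} deals with unbounded observables.

\paragraph{Convention.} We fix $\alpha\in(0,1)$, and all LSV parameters lie in
$[0,\alpha]$. Constants $C$, $C_j$ may vary from line to line and may depend on
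$\alpha$ and on the exponents $s,p,\kappa,\theta$ below. They never depend on
$\gamma$, $k$, $\epsilon$ or the sequences of parameters. ``Decreasing'' means
non-increasing.

\section{Existence and uniqueness of equivariant densities}\label{sec:density}

\subsection{Preliminaries}

Let $m$ be Lebesgue measure on $[0,1]$, and write $m(\phi)=\int_0^1\phi\,dm$ and
$L^1=L^1(m)$. The map $T_\gamma$ equals $f_\gamma(x)=x(1+2^\gamma x^\gamma)$ on
$[0,\frac12)$ and $2x-1$ on $[\frac12,1]$. Let
$g_\gamma\colon[0,1]\to[0,\frac12]$ be the inverse of $f_\gamma$. The transfer
operator is
\[
\LL_\gamma\phi(x)=N_\gamma\phi(x)+\tfrac12\phi\big(\tfrac{x+1}2\big),
\qquad\text{where}\quad N_\gamma\phi=g_\gamma'\cdot\phi\circ g_\gamma .
\]
It preserves $m(\phi)$ and does not increase the $L^1$ norm. On $(0,\frac12]$
the derivative $f_\gamma'$ is increasing with values in $[1,3]$, and
$x\le f_\gamma(x)\le 2x$. Hence $g_\gamma'$ is decreasing, and
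\begin{equation}\label{eq:g}
\tfrac13\le g_\gamma'\le1,\qquad \tfrac x2\le g_\gamma(x)\le x,\qquad
x-g_\gamma(x)=g_\gamma(x)\,(2g_\gamma(x))^\gamma\ge\tfrac12x^{1+\gamma}.
\end{equation}
In particular, $\LL_\gamma$ preserves the class of nonnegative decreasing
functions.

Given a sequence $(\beta_k)_{k\in\Z}$ in $[0,\alpha]$, we set
\[
\LL_k^n=\LL_{\beta_{k+n-1}}\circ\dots\circ\LL_{\beta_k},\qquad \LL_k^0=\mathrm{Id}.
\]
A sequence $(h_k)_{k\in\Z}$ of probability densities is \emph{equivariant} if
$\LL_{\beta_k}h_k=h_{k+1}$ for all $k$. For $0<s<1$ we use the norm
\[
\|\phi\|_s=\esssup_{0<x\le1}x^s|\phi(x)|,
\]
which satisfies $\|\phi\|_{L^1}\le\|\phi\|_s/(1-s)$.

\subsection{An invariant set}

For $s\in[\alpha,1)$, define $a$, $r\in(0,1)$, $\ell$ and $\eta$ by
\[
a=\frac4{1-s},\qquad ar^{1-s}=\frac12,\qquad \ell(x)=\frac12e^{-4x/r^2},\qquad
\eta=\min\{\ell(1),1-s\}.
\]
Let $K_s$ be the set of decreasing functions $\phi\colon(0,1]\to\R$ such that
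\[
m(\phi)=1,\qquad \int_0^x\phi\,dm\le ax^{1-s}\quad\text{and}\quad
\phi(x)\ge\ell(x)\qquad\text{for all }x\in(0,1].
\]
The constant function $1$ belongs to $K_s$. By monotonicity, every
$\phi\in K_s$ satisfies $0\le\phi(x)\le ax^{-s}$. Helly's selection theorem and
dominated convergence then show that $K_s$ is compact in $L^1$. We write
$K_s-K_s$ for the set of differences of elements of $K_s$. Its members satisfy
$\|\phi\|_s\le a$ and $\|\phi\|_{L^1}\le2$.

The whole paper rests on the next lemma.

\begin{lemma}\label{lem:key}
Let $\gamma\in[0,\alpha]$, and let $v\colon(0,1]\to\R$ be decreasing with
$m(v)=0$ and $|v(x)|\le\eta x^{\gamma-s}$. Then $\LL_\gamma\phi+v\in K_s$ for
every $\phi\in K_s$.
\end{lemma}

\begin{proof}
The function $\tilde\phi=\LL_\gamma\phi+v$ is decreasing and has integral one.

\emph{Upper bound.} By the concavity of $x^{1-s}$ and~\eqref{eq:g},
\[
a\,g_\gamma(x)^{1-s}\le ax^{1-s}-a(1-s)x^{-s}\big(x-g_\gamma(x)\big)
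\le ax^{1-s}-2x^{1+\gamma-s}.
\]
Since $\phi$ is a decreasing density, $\phi\le2$ on $[\frac12,1]$. Using also
$\eta\le1-s$ and $\gamma\le s$, we get
\[
\begin{split}
\int_0^x\tilde\phi\,dm
&=\int_0^{g_\gamma(x)}\phi\,dm+\int_{1/2}^{(1+x)/2}\phi\,dm+\int_0^xv\,dm\\
&\le\big(ax^{1-s}-2x^{1+\gamma-s}\big)+x+x^{1+\gamma-s}\le ax^{1-s}.
\end{split}
\]

\emph{Lower bound.} If $x\ge r$, then $x-g_\gamma(x)\ge r^2/2$, so that
$\ell(g_\gamma(x))\ge e^2\ell(x)$. Moreover $v(x)\ge v(1)\ge-\eta\ge-\ell(x)$.
Therefore
\[
\tilde\phi(x)\ge\tfrac13\ell(g_\gamma(x))+v(x)
\ge\big(\tfrac{e^2}3-1\big)\ell(x)\ge\ell(x).
\]
If $x<r$, then monotonicity and the upper bound give
\[
\tilde\phi(x)\ge\tilde\phi(r)\ge\int_r^1\tilde\phi\,dm\ge1-ar^{1-s}=\tfrac12\ge\ell(x).
\qedhere
\]
\end{proof}

Now let $s\in(\alpha,1)$. We measure a forcing term $u\in C^1(0,1]$ by
\[
[u]_\gamma=\sup_{0<x\le1}x^{1+s-\gamma}|u'(x)|.
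\]
If this is finite, then $u$ is integrable.

\begin{proposition}\label{prop:sums}
For $s\in(\alpha,1)$ there is $B=B_{\alpha,s}$ with the following property. If
$m(u_j)=0$ and $[u_j]_{\beta_j}\le1$ for all $j\in\Z$, then
\[
S_k^n:=\sum_{i=0}^{n-1}\LL_{k-i}^i\,u_{k-i-1}\in B\,(K_s-K_s)
\qquad\text{for all }k\in\Z,\ n\ge1 .
\]
\end{proposition}

\begin{proof}
Let $z_j$ be the function of zero mean with $z_j'(x)=-x^{\beta_j-s-1}$. Both
$v=z_j$ and $v=z_j+u_j$ have zero mean and satisfy
$0\le-v'(x)\le2x^{\beta_j-s-1}$. Integrating over $[x,1]$, and then integrating
the result over $(0,1]$, we find
\[
0\le v(x)-v(1)\le\frac{2x^{\beta_j-s}}{s-\alpha},\qquad
0\le-v(1)\le\frac2{(s-\alpha)(1-s)}.
\]
So $v/B$ satisfies the hypotheses of Lemma~\ref{lem:key} with $\gamma=\beta_j$
if $B=2/(\eta(s-\alpha)(1-s))$. Starting from $\phi_{k-n}=\bar\phi_{k-n}=1$, put
\[
\phi_{j+1}=\LL_{\beta_j}\phi_j+(z_j+u_j)/B,\qquad
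\bar\phi_{j+1}=\LL_{\beta_j}\bar\phi_j+z_j/B .
\]
Both sequences stay in $K_s$, and $S_k^n=B(\phi_k-\bar\phi_k)$ by linearity.
\end{proof}

\begin{remark}
The gain in the proof of Lemma~\ref{lem:key} contains the factor $x^\gamma$ of
the map being applied. We shall see that $\partial_\gamma\LL_\gamma$ contains
the same factor, up to a logarithm. This is why the value $\alpha=1/2$ plays no
role.
\end{remark}

\subsection{Loss of memory}

We need loss of memory only in qualitative form. It follows from
Proposition~\ref{prop:sums} by using an orbit as its own forcing term.

\begin{lemma}\label{lem:memory}
Let $E\subset L^1$ be a relatively compact set of functions of zero mean. There
are numbers $\rho_n\to0$, depending only on $E$ and $\alpha$, such that
$\|\LL_k^n\phi\|_{L^1}\le\rho_n$ whenever $\LL_k^j\phi\in E$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Fix any $s\in(\alpha,1)$ and let $\xi>0$. Choose finitely many polynomials of
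zero mean such that each element of $E$ is within $\xi$ of one of them in $L^1$.
Let $D>0$ bound their derivatives on $[0,1]$, so that each satisfies
$[P]_\gamma\le D$ for all $\gamma$. Write $\LL_k^j\phi=P_j+e_j$, where $P_j$ is
one of these polynomials and $\|e_j\|_{L^1}\le\xi$. Then
\[
n\,\LL_k^n\phi=\sum_{j=1}^n\LL_{k+j}^{n-j}P_j+\sum_{j=1}^n\LL_{k+j}^{n-j}e_j .
\]
The first sum lies in $BD(K_s-K_s)$ by Proposition~\ref{prop:sums}. Hence
$\|\LL_k^n\phi\|_{L^1}\le2BD/n+\xi$, where $\xi$ is arbitrary and $D$ depends
only on $E$ and $\xi$.
\end{proof}

By Lemma~\ref{lem:key} with $v=0$, each $\LL_\gamma$ maps the compact set
$K_s-K_s$ into itself. Thus, for every $s\in[\alpha,1)$ there are $\rho_n\to0$
such that
\begin{equation}\label{eq:memory}
\|\LL_k^n\phi\|_{L^1}\le\rho_n\qquad\text{for all }\phi\in K_s-K_s,\ k\in\Z .
\end{equation}

\begin{cor}\label{cor:R}
Let $s\in(\alpha,1)$, and let $u=(u_j)_{j\in\Z}$ be functions of zero mean with
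$\sup_j[u_j]_{\beta_j}<\infty$. Then the series
\[
(\RR u)_k:=\sum_{i=0}^\infty\LL_{k-i}^i\,u_{k-i-1}
\]
converges in $L^1$, and $\|(\RR u)_k\|_s\le C\sup_j[u_j]_{\beta_j}$ for all $k$.
\end{cor}

\begin{proof}
By scaling, assume that $\sup_j[u_j]_{\beta_j}\le1$. By
Proposition~\ref{prop:sums} and~\eqref{eq:memory}, the difference
$S_k^{n+n'}-S_k^n=\LL_{k-n}^nS_{k-n}^{n'}$ has $L^1$ norm at most $B\rho_n$. So
the partial sums converge, and the bound $|S_k^n(x)|\le aBx^{-s}$ passes to the
limit.
\end{proof}

\subsection{The equivariant densities}

For $\phi\in C^\infty(0,1]$ we write $\phi=\OO(x^p)$ if
\[
|\phi^{(j)}(x)|\le C_jx^{p-j}\qquad\text{for all }j\ge0\text{ and }x\in(0,1].
\]
Exponents add under multiplication and drop by one under differentiation. We
shall obtain such bounds from the signs of the derivatives. Let $\MM_n$ be the
class of smooth functions on an interval with $(-1)^j\phi^{(j)}\ge0$ for
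$0\le j\le n$. A function is \emph{completely monotone} if it lies in every
$\MM_n$.

\begin{lemma}\label{lem:CM}
\begin{enumerate}
\item The function $g_\gamma'$ is completely monotone on $(0,1]$, and
$\LL_\gamma$ preserves complete monotonicity.
\item If $\phi$ is completely monotone on $(0,1]$ and $\phi(x)\le Cx^{-p}$, then
$\phi=\OO(x^{-p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Leibniz rule, $\MM_n$ is closed under sums and products. If
$\phi\in\MM_n$ and $G'\in\MM_{n-1}$, then $\phi\circ G\in\MM_n$. This follows by
induction on $n$ from $-(\phi\circ G)'=\big((-\phi')\circ G\big)\,G'$. Now
$t\mapsto1/t$ and $f_\gamma''(x)=2^\gamma\gamma(1+\gamma)x^{\gamma-1}$ are
completely monotone, hence so is $1/f_\gamma'$. Since
$g_\gamma'=(1/f_\gamma')\circ g_\gamma$, we see that $g_\gamma'\in\MM_{n-1}$
implies $g_\gamma'\in\MM_n$. As $g_\gamma'\in\MM_0$, it is completely monotone.
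The same rules now apply to both terms of $\LL_\gamma\phi$.

For the second claim, each $|\phi^{(j+1)}|$ is decreasing, so
\[
\frac x2\,|\phi^{(j+1)}(x)|\le\int_{x/2}^x|\phi^{(j+1)}|\,dm\le|\phi^{(j)}(x/2)|,
\]
and we conclude by induction on $j$.
\end{proof}

\begin{proposition}\label{prop:h}
The limits $h_k=\lim_{n\to\infty}\LL_{k-n}^n1$ exist in $L^1$ and form an
equivariant sequence, with $h_k\in K_\alpha$ and $h_k=\OO(x^{-\alpha})$. No other
equivariant sequence is relatively compact in $L^1$.
\end{proposition}

\begin{proof}
The functions $\LL_{k-n}^n1$ lie in $K_\alpha$. By~\eqref{eq:memory},
\[
\|\LL_{k-n-n'}^{n+n'}1-\LL_{k-n}^n1\|_{L^1}
=\|\LL_{k-n}^n(\LL_{k-n-n'}^{n'}1-1)\|_{L^1}\le\rho_n ,
\]
so they converge to some $h_k\in K_\alpha$. Equivariance follows from the
continuity of $\LL_{\beta_k}$. By Lemma~\ref{lem:CM} we have
$\LL_{k-n}^n1=\OO(x^{-\alpha})$ uniformly in $n$, and the Arzel\`a--Ascoli theorem
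passes these bounds to $h_k$. Finally, let $(\bar h_k)$ be equivariant and
relatively compact. Lemma~\ref{lem:memory} applies to
$E=\{\bar h_j-h_j:j\in\Z\}$ and shows that
$\bar h_k-h_k=\LL_{k-n}^n(\bar h_{k-n}-h_{k-n})$ tends to $0$ as $n\to\infty$.
\end{proof}

\begin{remark}\label{rem:same}
The densities of~\cite{DGS,DL} are equivariant, decreasing and bounded by
$Cx^{-\alpha}$. They are therefore relatively compact and coincide with ours.
Without some restriction of this kind uniqueness fails;
see~\cite[Proposition~24]{DGS}.
\end{remark}

\section{Statistical stability}\label{sec:stab}

We first estimate the derivatives of $\LL_\gamma$ in the parameter. As
in~\cite{BT}, let
\[
X_\gamma=(\partial_\gamma f_\gamma)\circ g_\gamma
=2^\gamma g_\gamma^{1+\gamma}\log(2g_\gamma).
\]

\begin{lemma}\label{lem:deriv}
Let $p,\kappa>0$ with $p+\kappa<1$, and let $\phi=\OO(x^{-p})$. Then
\[
\partial_\gamma\LL_\gamma\phi=-(X_\gamma N_\gamma\phi)'=\OO(x^{\gamma-p-\kappa}),
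\qquad \partial_\gamma^2\LL_\gamma\phi=\OO(x^{\gamma-p-2\kappa}),
\]
and $\partial_\gamma\LL_\gamma\phi$ has zero mean. The implied constants depend
on $\phi$ only through those in the hypothesis.
\end{lemma}

\begin{proof}
The function $g_\gamma(x)$ is smooth in $(\gamma,x)$ for $x>0$. Differentiating
$f_\gamma(g_\gamma(x))=x$ gives $\partial_\gamma g_\gamma=-g_\gamma'X_\gamma$. If
$\Phi'=\phi$, then $N_\gamma\phi=(\Phi\circ g_\gamma)'$, and so
\[
\partial_\gamma\LL_\gamma\phi=\partial_\gamma N_\gamma\phi
=(\phi\circ g_\gamma\cdot\partial_\gamma g_\gamma)'=-(X_\gamma N_\gamma\phi)'.
\]
Lemma~\ref{lem:CM} gives $g_\gamma'=\OO(1)$. Since $x/2\le g_\gamma(x)\le x$, the
chain rule shows that composition with $g_\gamma$ preserves each class
$\OO(x^q)$. In particular, $N_\gamma\phi=\OO(x^{-p})$. Next,
\[
\partial_\gamma^if_\gamma=2^\gamma x^{1+\gamma}\log^i(2x)=\OO(x^{1+\gamma-i\kappa})
\qquad\text{for }i=1,2.
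\]
Hence $X_\gamma=\OO(x^{1+\gamma-\kappa})$ and
$X_\gamma N_\gamma\phi=\OO(x^{1+\gamma-p-\kappa})$, which gives the first
estimate. The function $X_\gamma N_\gamma\phi$ tends to $0$ at $0$, and vanishes
at $1$ because $g_\gamma(1)=\frac12$. So its derivative has zero mean. The second
estimate follows from
\[
\partial_\gamma^2\LL_\gamma\phi
=-\big(\partial_\gamma X_\gamma\cdot N_\gamma\phi
+X_\gamma\cdot\partial_\gamma\LL_\gamma\phi\big)'
\]
and
$\partial_\gamma X_\gamma=(\partial_\gamma^2f_\gamma)\circ g_\gamma-X_\gamma X_\gamma'
=\OO(x^{1+\gamma-2\kappa})$.
\end{proof}

Let $\epsilon_0>0$, and let $(\beta_k)$ and $(\delta_k)$ satisfy
\begin{equation}\label{eq:hyp}
|\delta_k|\le1\quad\text{and}\quad0\le\beta_k+\epsilon\delta_k\le\alpha
\qquad\text{for }k\in\Z,\ |\epsilon|<\epsilon_0 .
\end{equation}
Denote by $h_k^\epsilon$ the densities given by Proposition~\ref{prop:h} for the
parameters $\beta_k+\epsilon\delta_k$, so that $h_k^0=h_k$. The operators
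$\LL_k^n$ and $\RR$ always refer to the unperturbed parameters. Writing
$\gamma(t)=\beta_k+t\epsilon\delta_k$, we define
\begin{equation}\label{eq:u}
u_k^\epsilon=\delta_k\int_0^1(\partial_\gamma\LL_\gamma h_k^\epsilon)\big|_{\gamma=\gamma(t)}\,dt .
\end{equation}
Thus
$\epsilon u_k^\epsilon=(\LL_{\beta_k+\epsilon\delta_k}-\LL_{\beta_k})h_k^\epsilon$
and $u_k^0=-\delta_k(X_{\beta_k}N_{\beta_k}h_k)'$.

\begin{theorem}\label{thm:SS}
Assume~\eqref{eq:hyp} and let $s\in(\alpha,1)$. Then
$\|h_k^\epsilon-h_k\|_s\le C|\epsilon|$ for all $k\in\Z$ and
$|\epsilon|<\epsilon_0$.
\end{theorem}

\begin{proof}
Put $\kappa=(s-\alpha)/3$. Since $\|h_k^\epsilon\|_s\le C$, we may assume that
$|\epsilon|\le\kappa$. Then $\gamma(t)\ge\beta_k-\kappa$, and
Lemma~\ref{lem:deriv} with $p=\alpha$ gives
$u_k^\epsilon=\OO(x^{\beta_k-\alpha-2\kappa})$. Consequently,
\begin{equation}\label{eq:ubound}
m(u_k^\epsilon)=0\qquad\text{and}\qquad[u_k^\epsilon]_{\beta_k}\le C .
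\end{equation}
By equivariance,
$h_{k+1}^\epsilon-h_{k+1}=\LL_{\beta_k}(h_k^\epsilon-h_k)+\epsilon u_k^\epsilon$.
Iterating, we obtain
\[
h_k^\epsilon-h_k=\epsilon\sum_{i=0}^{n-1}\LL_{k-i}^i\,u_{k-i-1}^\epsilon
+\LL_{k-n}^n(h_{k-n}^\epsilon-h_{k-n}).
\]
The last term tends to $0$ by~\eqref{eq:memory}, because
$h_{k-n}^\epsilon-h_{k-n}\in K_\alpha-K_\alpha$. Hence
\begin{equation}\label{eq:identity}
h_k^\epsilon-h_k=\epsilon\,(\RR u^\epsilon)_k ,
\end{equation}
and the claim follows from~\eqref{eq:ubound} and Corollary~\ref{cor:R}.
\end{proof}

\section{Quenched and sequential linear response}\label{sec:LR}

Let $\sigma$ be an invertible measure-preserving transformation of a probability
space $(\Omega,\mathcal F,\mathbb P)$, and let $\beta,\delta\colon\Omega\to\R$ be
measurable. Suppose that on a $\sigma$-invariant set $\Omega'$ of full measure,
\[
|\delta(\omega)|\le1\quad\text{and}\quad0\le\beta(\omega)+\epsilon\delta(\omega)\le\alpha
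\qquad\text{for }|\epsilon|<\epsilon_0 .
\]
These assumptions are weaker than those of~\cite[Theorem~14]{DGS}
and~\cite[Theorem~5]{DL}. For $\omega\in\Omega'$, the sequences
$\beta_k=\beta(\sigma^k\omega)$ and $\delta_k=\delta(\sigma^k\omega)$
satisfy~\eqref{eq:hyp}. We set $h_\epsilon(\omega)=h_0^\epsilon$, so that
$h_k^\epsilon=h_\epsilon(\sigma^k\omega)$ for every $k$. We also write $h(\omega)$
for the density at $\epsilon=0$, and $\LL_{\sigma^k\omega}^n$ for $\LL_k^n$.

By dominated convergence, $\LL_{-n}^n1\in L^1$ depends continuously on its $n$
parameters. Hence $\omega\mapsto h_\epsilon(\omega)$ is measurable and defines a
random a.c.i.m. By Remark~\ref{rem:same}, it is the one studied
in~\cite{DGS,DL}. We can now state the main theorem.

\begin{theorem}\label{thm:random}
For every $\omega\in\Omega'$ and $\psi\in L^\infty(m)$,
\begin{equation}\label{eq:LR}
\begin{split}
&\lim_{\epsilon\to0}\frac1\epsilon\int_0^1\psi\,\big(h_\epsilon(\omega)-h(\omega)\big)\,dm\\
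&\quad=-\sum_{i=0}^\infty\delta(\sigma^{-i-1}\omega)\int_0^1\psi\,
\LL_{\sigma^{-i}\omega}^i
\Big(X_{\beta(\sigma^{-i-1}\omega)}N_{\beta(\sigma^{-i-1}\omega)}h(\sigma^{-i-1}\omega)\Big)'\,dm .
\end{split}
\end{equation}
For each $\theta\in(0,1)$, the difference quotient differs from its limit by at
most $C|\epsilon|^\theta\|\psi\|_{L^\infty}$, with $C$ independent of $\omega$.
\end{theorem}

Since $\|\cdot\|_{L^1}\le C\|\cdot\|_s$, this is the case $k=0$ of the following
sequential statement, integrated against $\psi$.

\begin{theorem}\label{thm:seq}
Assume~\eqref{eq:hyp}. For every $k\in\Z$, the series
\[
\hat h_k=-\sum_{i=0}^\infty\delta_{k-i-1}\,\LL_{k-i}^i
\big(X_{\beta_{k-i-1}}N_{\beta_{k-i-1}}h_{k-i-1}\big)'
\]
converges in $L^1$. For $s\in(\alpha,1)$, $\theta\in(0,1)$ and
$0<|\epsilon|<\epsilon_0$,
\[
\Big\|\frac{h_k^\epsilon-h_k}\epsilon-\hat h_k\Big\|_s\le C|\epsilon|^\theta .
\]
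\end{theorem}

\begin{proof}
The series is $(\RR u^0)_k$. By~\eqref{eq:ubound} and Corollary~\ref{cor:R}, it
converges and $\|\hat h_k\|_s\le C$. In view of Theorem~\ref{thm:SS}, we may
again assume that $|\epsilon|\le\kappa=(s-\alpha)/3$. By~\eqref{eq:identity},
\[
\frac{h_k^\epsilon-h_k}\epsilon-\hat h_k=\big(\RR(u^\epsilon-u^0)\big)_k .
\]
So, by Corollary~\ref{cor:R}, it suffices to prove that
\begin{equation}\label{eq:goal}
[u_k^\epsilon-u_k^0]_{\beta_k}\le C|\epsilon|^\theta\qquad\text{for all }k .
\end{equation}

Let $d=h_k^\epsilon-h_k$ and $p=\alpha+\kappa$. For $x\in(0,1]$, consider
$F(y)=x^pd(xy)$ on $[\frac12,1]$. Theorem~\ref{thm:SS}, with $p$ in place of $s$,
gives $\|F\|_{C^0}\le C|\epsilon|$. Proposition~\ref{prop:h} gives
$\|F\|_{C^n}\le C_n$ for every $n$. We apply the classical Landau--Kolmogorov
interpolation inequality
\[
\|F\|_{C^j}\le C_n\|F\|_{C^0}^{1-j/n}\|F\|_{C^n}^{j/n}\qquad(0\le j<n)
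\]
with $n>j/(1-\theta)$. Evaluating at $y=1$, we find
$x^{p+j}|d^{(j)}(x)|\le C_j|\epsilon|^\theta$. In other words,
$|\epsilon|^{-\theta}d=\OO(x^{-\alpha-\kappa})$.

By~\eqref{eq:u} and Taylor's formula,
\[
u_k^\epsilon-u_k^0
=\delta_k\int_0^1(\partial_\gamma\LL_\gamma d)\big|_{\gamma=\gamma(t)}\,dt
+\epsilon\delta_k^2\int_0^1(1-t)\,(\partial_\gamma^2\LL_\gamma h_k)\big|_{\gamma=\gamma(t)}\,dt .
\]
Lemma~\ref{lem:deriv} shows that both
$|\epsilon|^{-\theta}\partial_\gamma\LL_\gamma d$ and
$\partial_\gamma^2\LL_\gamma h_k$ are $\OO(x^{\gamma-\alpha-2\kappa})$. Since
$\gamma(t)-\alpha-2\kappa\ge\beta_k-s$, it follows that
$|\epsilon|^{-\theta}(u_k^\epsilon-u_k^0)=\OO(x^{\beta_k-s})$. This
implies~\eqref{eq:goal}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:seq} contains~\cite[Theorem~25]{DGS} and~\cite[Theorem~5]{DL},
and improves the error term $|\epsilon|^{1-2\alpha}$ of~\cite[Remark~21]{DGS}.
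The bound in Theorem~\ref{thm:random} is uniform in $\omega$. Integrating it over
$\Omega$ gives annealed linear response for observables in
$L^\infty(\mathbb P\times m)$, as in~\cite[Corollary~22]{DGS}.
\end{remark}

\section{Linear response for unbounded observables}\label{sec:Lq}

Let $d\tilde m=x^{-\alpha}\,dm$. In~\cite[Theorem~28]{DGS}, formula~\eqref{eq:LR}
is extended to $\psi\in L^q(\tilde m)$ when $\alpha<\frac12$ and
$q>\frac{1-\alpha}{1-2\alpha}$. The weighted norm gives it for all $\alpha<1$ and
$q>1$.

\begin{theorem}
If $\psi\in L^q(\tilde m)$ for some $q>1$, then~\eqref{eq:LR} holds for every
$\omega\in\Omega'$, and the series converges absolutely.
\end{theorem}

\begin{proof}
We may assume that $\psi$ is real. Let $q'$ be the conjugate exponent, and choose
$s>\alpha$ with $\alpha+q'(s-\alpha)<1$. By H\"older's inequality,
\[
A:=\int_0^1|\psi|\,x^{-s}\,dm=\int_0^1|\psi|\,x^{\alpha-s}\,d\tilde m<\infty .
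\]
So $\phi\mapsto\int\psi\phi\,dm$ is bounded for $\|\cdot\|_s$, and by
Theorem~\ref{thm:seq} the limit in~\eqref{eq:LR} equals $\int\psi\hat h_0\,dm$.
By Proposition~\ref{prop:sums}, the partial sums of $\hat h_0$ are bounded by
$Cx^{-s}$. They converge in measure, so dominated convergence allows us to
integrate term by term. The same bound holds after replacing each $u_j^0$ by
$\pm u_j^0$. Choosing the signs to make all the integrals nonnegative, we obtain
\[
\sum_{i=0}^\infty\Big|\int_0^1\psi\,\LL_{-i}^i\,u_{-i-1}^0\,dm\Big|\le CA .\qedhere
\]
\end{proof}

\end{document}
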